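\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{example}{Example}
\newcommand{\var}{\mathrm{var}}
\newcommand{\St}{\mathit{St}}
\newcommand{\nil}{[\,]}
\newcommand{\pr}[2]{\langle #1\,|\,#2\rangle}
\newcommand{\full}{\mathit{full}}
\newcommand{\pack}{\mathit{pack}}
\newcommand{\open}{\mathit{open}}
\newcommand{\w}[1]{\mathit{#1}}
\newcommand{\comp}{\mathbin{;}}

\title{Chain Forms of Optimal Size and Cost for Logic Programs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Rosenblueth gave two transformations converting logic programs into ``chain''
form. One takes arbitrary definite programs. The other takes moded programs and
yields ``G-chain'' programs, which construct only ground terms and need no
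unification. Both can turn a clause of size $N$ into clauses of size
$\Theta(N^2)$, with a corresponding slowdown.

We determine the optimal cost of these conversions. Every definite program has
a chain form of linear size with constant slowdown. Every well-moded program
has a G-chain form of linear size with slowdown $O(\alpha(N))$, where $\alpha$
is the inverse Ackermann function. We prove that this factor is necessary, not
only for clause-by-clause transformations but for any G-chain program computing
the same answers. Finally, we show that if the moding hypothesis is dropped, the
optimal slowdown of a G-chain form is logarithmic in the cost of the
computation.
\end{abstract}

\section{Introduction}

A chain clause hands a single term from each subgoal to the next. Programs made
of such clauses can be run by evaluating unions and compositions of binary
relations, and \citet{ros01} used this fact to write concise deterministic
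metainterpreters. Two theorems make his technique widely applicable. His
Theorem~1, extracted from the exhaustive-traversal methods of \citet{ueda87} and
\citet{tam87}, converts moded programs into G-chain form, for which matching of
ground terms suffices. His Theorem~2 converts arbitrary definite programs into
chain form, at the price of full unification.

Both transformations keep the variables that will be needed later in a stack,
and list all of them between every two subgoals. Consider for instance:
\[
p(\langle X_1,\ldots,X_n\rangle,\langle Y_1,\ldots,Y_n\rangle)\leftarrow
q(X_1,Y_1),\ \ldots,\ q(X_n,Y_n)
\]
Either transformation produces $n+1$ unit clauses of size $\Theta(n)$ each, and
all of them are executed whenever the clause succeeds. Our purpose is to find
out how much of this cost is inherent in chain form.

The idea is to pack variables into nested parcels, so that a unit clause can
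forward a parcel without naming its contents. Choosing the parcels turns out to
be the same problem as computing given interval sums in a semigroup with few
additions. We obtain the following worst-case bounds, where $N$ is the size of a
clause and $M$ is the cost of a computation plus the size of its input.
\begin{center}
\begin{tabular}{llcccc}\hline\hline
 & & \multicolumn{2}{c}{\citet{ros01}} & \multicolumn{2}{c}{\em this paper}\\
{\em source} & {\em target} & {\em size} & {\em slowdown} & {\em size} &
{\em slowdown}\\ \hline
definite & chain & $\Theta(N^2)$ & $\Theta(N)$ & $\Theta(N)$ & $\Theta(1)$\\
moded & G-chain & $\Theta(N^2)$ & $\Theta(N)$ & $\Theta(N)$ &
$\Theta(\alpha(N))$\\
definite & G-chain & & & & $\Theta(\log M)$\\ \hline\hline
\end{tabular}
\end{center}
The second row is our main result. Its upper bounds hold for all well-moded
programs, and its lower bound holds against all G-chain programs, however they
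are obtained.

Section~\ref{prelim} fixes the cost measure and introduces interval schemes. In
Sect.~\ref{definite} we turn any scheme into a chain form, and derive the first
row. Sections~\ref{moded} and~\ref{lower} prove the upper and lower bounds of
the second row, and Sect.~\ref{unmoded} proves the third.

\section{Chain Programs and Interval Schemes}
\label{prelim}

\subsection{Chain forms and their cost}

A {\em chain program} has only clauses of the forms
\[
p(X_0,X_n)\leftarrow q_1(X_0,X_1),\ \ldots,\ q_n(X_{n-1},X_n)
\qquad\mbox{and}\qquad p(l,r)\leftarrow
\]
where $n>0$ and the $X_i$'s are distinct variables. A unit clause with
$\var(r)\subseteq\var(l)$ is a {\em G-clause}. A chain program is {\em G-chain}
if all its unit clauses are G-clauses. We always use the leftmost computation
rule. Angled and square brackets both denote lists.

The {\em size} $|E|$ of an expression is its number of symbol occurrences,
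variables included. The {\em work} of a refutation is the sum of the sizes of
the clauses used, counted with multiplicity. Thus passing on the value of a
variable has unit cost, as in implementations that share subterms.
{\em Slowdown} means the ratio of works.

We will convert clauses $C$ of the form:
\begin{equation}
p(t_0,t_n')\leftarrow q_1(t_0',t_1),\ q_2(t_1',t_2),\ \ldots,\
q_n(t_{n-1}',t_n)\qquad n\ge0 \label{clause}
\end{equation}
We think of $C$ as having {\em gaps} $0,\ldots,n$ around its subgoals. Gap $j$
receives $t_j$ and delivers $t_j'$. The clause is {\em well moded} if
$\var(t_j')\subseteq\var(t_0)\cup\cdots\cup\var(t_j)$ for all $j$. It is
{\em moded} if, in addition, the sets $\var(t_j)$ are pairwise disjoint. Any
definite clause
$p(\tilde t_0)\leftarrow q_1(\tilde t_1),\ldots,q_n(\tilde t_n)$ takes the
form~(\ref{clause}) by {\em doubling} its argument lists:
$t_0=t_n'=\tilde t_0$ and $t_{j-1}'=t_j=\tilde t_j$.

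As in \citet{ros01}, a {\em chain form} of $C$ consists of the clause
\begin{equation}
\begin{split}
\hat p(U_0,U_n')\leftarrow{}& h_0(U_0,U_0'),\ \hat q_1(U_0',U_1),\
h_1(U_1,U_1'),\ \ldots,\\
& \hat q_n(U_{n-1}',U_n),\ h_n(U_n,U_n')
\end{split}\label{chain}
\end{equation}
and one unit clause for each new predicate $h_j$. Let $H_j$ be the relation
defined by that unit clause. For a binary relation $Q$, let
$\hat Q=\{(\pr{w}{x},\pr{w}{y}):(x,y)\in Q,\ w\mbox{ arbitrary}\}$. Let
$C[Q_1,\ldots,Q_n]$ be the set of values of $(t_0,t_n')$ under the valuations
that put $(t_{j-1}',t_j)$ in $Q_j$ for every $j$. We call the chain form
{\em correct} if
\begin{equation}
H_0\comp\hat Q_1\comp H_1\comp\cdots\comp\hat Q_n\comp H_n=\hat Q,
\qquad\mbox{where } Q=C[Q_1,\ldots,Q_n], \label{correct}
\end{equation}
for all $Q_1,\ldots,Q_n$, in every structure with an injective list constructor.
Here ``$;$'' is relational composition. When each hatted predicate denotes the
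hatted relation, (\ref{correct}) makes $C$ and (\ref{chain}) logically
equivalent. This includes the implication asserted by Rosenblueth's theorems.
It also follows, by induction on proof trees, that converting every clause of a
program replaces each relation $Q$ of its least Herbrand model by $\hat Q$.

\subsection{Interval schemes}

Given consecutively numbered points, an {\em interval} is a pair $(i,j)$ with
$i<j$. A {\em scheme} starts from the {\em unit} intervals $(i,i+1)$ and
performs a sequence of {\em joins}. A join obtains $(i,k)$ from two intervals
$(i,j)$ and $(j,k)$ already present.

Define $A_1(k)=2k$ and $A_{t+1}(k)=A_t^{k}(1)$, where the exponent denotes
iteration, and let $\alpha(n)=\min\{t:A_t(3)\ge n\}$. These functions are
monotone, and $A_t(1)=2$, $A_t(2)=4$, $A_t(k)\ge2k$. The function $A_3$ is the
tower of twos, and $\alpha(65536)=4$. The next lemma is due to \citet{yao82} and
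\citet{as87}. We include its short proof.

\begin{lemma}\label{upper}
Let $t,k\ge1$. On $n\le A_t(k)$ points there is a scheme with at most $2tkn$
joins such that every interval is a concatenation of at most $2t-1$ of its
intervals. Hence any $m$ intervals on $n$ points belong to a scheme with
$O((m+n)\alpha(n))$ joins.
\end{lemma}

\begin{proof}
If $k=1$, no join is needed. If $t=1$, form all intervals, with at most
$n^2/2\le kn$ joins. Otherwise let $a=A_t(k-1)$, so that $n\le A_{t-1}(a)$, and
mark every $a$-th point. With at most $2n$ joins, connect each point with the
next and the previous marked points. By induction, treat the marked points with
parameters $(t-1,a)$, using at most $2(t-1)a\lfloor n/a\rfloor$ joins. Treat the
runs of unmarked points with parameters $(t,k-1)$, using at most $2t(k-1)n$
joins. The total is at most $2tkn$. An interval either lies within a run or has
at most $1+(2t-3)+1$ pieces. For the last claim take $t=\alpha(n)$ and $k=3$,
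and join the pieces of each given interval.
\end{proof}

\section{Conversion of Definite Programs into Chain Form}
\label{definite}

Let $C$ have the form~(\ref{clause}). Assign to each variable $X$ a gap $b(X)$,
where $X$ is {\em born}, no later than the first gap in which $X$ occurs. A
{\em request} is a pair $(X,j)$ such that $X$ occurs in $t_j$ or $t_j'$ and
$j>b(X)$. Its interval is $(b(X),j)$. There are at most $|C|$ requests.

Take a scheme on the gaps that contains these intervals and obtains no interval
twice. If it obtains $d=(i,k)$ from $(i,j)$ and $(j,k)$, we call these the
{\em first} and {\em second carriers} of $d$, and say that $d$ is {\em split}
at $j$. Each interval will stand for a parcel, packed at its left end and opened
at its right end. In between, it travels inside its first carrier and then
inside its second.

The {\em contents} of an interval $e$ are, in some fixed order, the variables of
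the requests with interval $e$ and the intervals of which $e$ is a carrier. Take
a new variable $Y_d$ for each nonunit interval $d$. We define three lists
$\full(e)$, $\pack(e)$ and $\open(e)$, each with one entry for each item of the
contents. A variable is entered as itself. An interval $d$ is entered as
follows:
\begin{center}
\begin{tabular}{lccc}
 & in $\full(e)$ & in $\pack(e)$ & in $\open(e)$\\ \hline
$e$ is the first carrier of $d$ & $\full(d)$ & $\pack(d)$ & $Y_d$\\
$e$ is the second carrier of $d$ & $\full(d)$ & $Y_d$ & $\open(d)$
\end{tabular}
\end{center}
The recursion ends because $d$ is longer than $e$. Put $L_0=R_n=\St$, and for
$1\le j\le n$ put $L_j=[\open(j-1,j)|\St]$ and $R_{j-1}=[\pack(j-1,j)|\St]$. Our
unit clauses are:
\begin{equation}
h_j(\pr{L_j}{t_j},\pr{R_j}{t_j'})\leftarrow\qquad j=0,\ldots,n \label{hs}
\end{equation}

\begin{example}\rm
Consider the clause
\[
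p(\langle A,B\rangle,\langle A,B,F\rangle)\leftarrow
q_1(A,D),\ q_2(D,E),\ q_3(\langle D,E\rangle,F)
\]
with each variable born where it first occurs. The variables $A$ and $B$ request
$(0,3)$, and $D$ requests $(1,2)$. Join $(0,1)$ with $(1,2)$, and the result
with $(2,3)$. We get:
\[
\begin{array}{ll}
L_0=\St & R_0=[\langle\langle\langle A,B\rangle\rangle\rangle|\St]\\
L_1=[\langle Y_{02}\rangle|\St] & R_1=[\langle D,Y_{02}\rangle|\St]\\
L_2=[\langle D,\langle Y_{03}\rangle\rangle|\St] &
R_2=[\langle Y_{03}\rangle|\St]\\
L_3=[\langle\langle A,B\rangle\rangle|\St] & R_3=\St
\end{array}
\]
Neither $h_1$ nor $h_2$ mentions $A$ or $B$.

\noindent{\it End of example}
\end{example}

\begin{theorem}\label{scheme}
If the scheme has $m$ joins, then the clauses~{\rm(\ref{hs})} give a correct
chain form of $C$ of size $O(|C|+m)$. If every variable $X$ occurs in
$t_{b(X)}$, then they are G-clauses.
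\end{theorem}

\begin{proof}
From any interval ending at $j$, repeatedly taking the second carrier leads to
$(j-1,j)$. So $\open(j-1,j)$ displays the contents of every interval ending at
$j$ exactly once. Its variables are the $X$'s with a request $(X,j)$ and the
$Y_d$'s with $d$ split at $j$, and each occurs once. Symmetrically,
$\pack(j,j+1)$ displays the contents of every interval starting at $j$ exactly
once. Its variables are the same $Y_d$'s and some variables born at $j$.

There are at most $|C|+2m$ items in all contents, each displayed twice. This
gives the size. Every variable in the output of $h_j$ occurs in $L_j$ or is born
at $j$. This gives the last claim.

Let $\Sigma_0=\Sigma_{n+1}=\St$, and $\Sigma_j=[\full(j-1,j)|\St]$ for
$1\le j\le n$. Apart from $\St$, only variables born before $j$ occur in
$\Sigma_j$. Replacing each $Y_d$ by $\full(d)$ turns $L_j$ into $\Sigma_j$ and
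$R_j$ into $\Sigma_{j+1}$. By injectivity, equating a fresh copy of $L_j$ with
$\Sigma_j$ therefore forces the copies of $\St$, $X$ and $Y_d$ in $L_j$ to equal
$\St$, $X$ and $\full(d)$. The remaining variables of $h_j$ are born at $j$. We
conclude:
\begin{quote}
$(*)$ Given values for $\St$ and the variables born before $j$, the relation
$H_j$ holds between $\pr{\Sigma_j}{u}$ and $v$ iff $u=t_j$ and
$v=\pr{\Sigma_{j+1}}{t_j'}$ for some values of the variables born at $j$.
\end{quote}
Each $\hat Q_j$ leaves the stack $\Sigma_j$ unchanged. Applying $(*)$ for
$j=0,\ldots,n$ in turn gives~(\ref{correct}).
\end{proof}

Property $(*)$ also has an operational reading. Since $L_j$ has no repeated
variable and $\Sigma_j$ is an instance of it, unifying a fresh copy of $L_j$
with any instance $\Sigma_j\theta$ only binds the variables of that copy. So
resolving $h_j(\pr{\Sigma_j\theta}{u},V)$, with $V$ new, amounts to unifying $u$
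with $t_j\theta$ and binding $V$ to the resulting instance of
$\pr{\Sigma_{j+1}}{t_j'}$.

\begin{theorem}\label{linear}
Every definite program $P$ has a chain form $\hat P$ of size $O(|P|)$ with
constant slowdown. The goals $\leftarrow p(\tilde t)$ in $P$ and
$\leftarrow\hat p(\pr{\nil}{\tilde t},V)$ in $\hat P$ have the same computed
answers for the variables of $\tilde t$, in the same order, and the same
termination behaviour.
\end{theorem}

\begin{proof}
Double each clause and let all its variables be born at gap~$0$. Every request
has an interval $(0,j)$, and fewer than $n+1$ joins give all of these. By
Theorem~\ref{scheme}, the chain form of $C$ has size $O(|C|)$.

Now follow a derivation of $P$ and the derivation of $\hat P$ that chooses the
corresponding clauses. Resolving $h_0$ unifies the call with the head of $C$, as
$P$ does. By induction on the derivation, each $\hat q_j$ is called with input
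$\pr{\Sigma_j}{\tilde t_j}\theta$, where $\theta$ is the substitution
accumulated in $P$. On success it returns this input as instantiated in the
meantime, because the last unit clause of each chain form returns the current
instance of $\pr{\St}{\tilde t_0}$. Hence for $j\ge1$ the subgoal $h_j$ succeeds
once and binds no variable of the derivation of $P$. The two search trees thus
differ only by nonbranching steps, and by dead ends where $h_0$ fails because a
head does not unify.
\end{proof}

\section{Conversion of Moded Programs into G-Chain Form}
\label{moded}

The previous proof creates all variables of a clause on entry, which a G-clause
cannot do. For a well-moded clause we instead let $b(X)$ be the least $j$ with
$X\in\var(t_j)$. The requests may then have arbitrary intervals.

Lemma~\ref{upper} and Theorem~\ref{scheme} give a size that is almost linear. To
make it linear, we allow a gap of~(\ref{chain}) to hold up to three consecutive
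unit subgoals, whose predicates may be shared among gaps. In~(\ref{correct}),
$H_j$ is then the composition of their relations.

\begin{theorem}\label{main}
Let $C$ be a well-moded clause of size $N$.
\begin{enumerate}
\item[(a)] $C$ has a correct G-chain form with one unit subgoal per gap and size
$O(N\alpha(N))$.
\item[(b)] $C$ has a correct G-chain form with at most three unit subgoals per
gap and size $O(N)$. The unit clauses called by its body, counted with
multiplicity, have total size $O(N\alpha(N))$.
\end{enumerate}
Hence a well-moded program $P$ with clauses of size at most $N$ has a G-chain
form of size $O(|P|)$ with slowdown $O(\alpha(N))$.
\end{theorem}

\begin{proof}
Part (a) follows from Lemma~\ref{upper} and Theorem~\ref{scheme}.

For (b), assume $n\ge1$, since otherwise the unit clause~(\ref{hs}) suffices.
Let $\lambda=\lceil(\log N)^{1/3}\rceil$, and give gap $j$ the weight
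$1+|t_j|+|t_j'|$. The total weight is $O(N)$. Make each gap heavier than
$\lambda$ a block by itself. Cut the remaining runs of gaps into blocks, closing
a block as soon as its weight reaches $\lambda$. We get $O(N/\lambda)$ blocks,
each being a single gap or having weight at most $2\lambda$. Call a request
{\em inner} if its interval lies within a block, and {\em outer} otherwise.

The outer requests have a scheme with $O(N)$ joins. Indeed, mark the first gap
of each block, and use $O(n)$ joins to connect each gap with the next and the
previous marked gaps. Apply Lemma~\ref{upper} to the marked gaps with $t=3$ and
$k=O(\log^*N)$. This takes $O((N/\lambda)\log^*N)=O(N)$ joins. Each outer
request is now a concatenation of at most seven intervals.

For the inner requests, apply Lemma~\ref{upper} to each block. This takes
$O(N\alpha(N))$ joins in all.

Carry out the construction of Sect.~\ref{definite} for the two schemes
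separately, with disjoint $Y$-variables, and push both parcels on the stack. For
$0<j<n$ the unit clause becomes
\[
h_j(\pr{[o_j,i_j|\St]}{t_j},\pr{[o_j',i_j'|\St]}{t_j'})\leftarrow
\]
where $o_j,i_j$ are the outer and inner $\open$ terms, and $o_j',i_j'$ are the
$\pack$ terms. The proof of $(*)$ applies unchanged. Let $I_j$ and $O_j$ list
the variables of $C$ in $i_j$ and in $i_j'$, respectively. Let $W_j$ list the
$Y$-variables, which are the same in both terms. With new variables $Z,W,T$, the
clause $h_j$ is the composition of three G-clauses:
\begin{align*}
&u_j(\pr{[Z,i_j|\St]}{T},\ \pr{[Z,I_j,W_j|\St]}{T})\leftarrow\\
&h_j'(\pr{[o_j,I_j,W|\St]}{t_j},\ \pr{[o_j',O_j,W|\St]}{t_j'})\leftarrow\\
&v_j(\pr{[Z,O_j,W_j|\St]}{T},\ \pr{[Z,i_j'|\St]}{T})\leftarrow
\end{align*}
For $j=0$ we omit $u_0$, and $h_0'$ has input stack $\St$ and $\nil$ in place of
$W$. For $j=n$ we omit $v_n$, and $h_n'$ has output stack $\St$.

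The variables in $I_j$ and $O_j$ occur in gap $j$, so the $h_j'$'s have total
size $O(N)$. The clauses $u_j$ and $v_j$ have size $O(1+|i_j|+|i_j'|)$, which
sums to $O(N\alpha(N))$ over all gaps.

Finally, a block with inner requests has at most $2\lambda$ gaps and $2\lambda$
requests. So each $u_j$ and $v_j$ has size $O(\lambda^2)$, and its arguments
contain only variables and list symbols. Up to renaming, there are
$2^{O(\lambda^2\log\lambda)}=N^{o(1)}$ such clauses. We keep one copy of each,
under one predicate symbol. These copies have total size $O(N)$.
\end{proof}

By the operational reading of $(*)$, the layout of the stack does not affect the
search. On moded programs our forms therefore search as Rosenblueth's do, apart
from the nonbranching steps $u_j$ and $v_j$. Linear size is optimal, since a
clause may contain $\Omega(N)$ different constants.

\section{Lower Bounds for Moded Programs}
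\label{lower}

It is natural to ask whether the factor $\alpha(N)$ can be removed. A G-chain
program might reorganise the whole computation, copy parcels, or recompute
values instead of storing them. We will show that none of this helps.

\subsection{Schemes with trimming}

To account for recomputation we strengthen schemes. An {\em extended scheme} on
points $0,1,\ldots$ starts from the {\em free} intervals $(i,i+1)$ and $(0,j)$.
Its {\em steps} are joins and {\em trims}. A trim obtains $(i+1,j)$ from
$(i,j)$, where $i+1<j$. We adapt the lower-bound construction of \citet{cr91} to
this setting.

Suppose the points are partitioned into blocks of consecutive points. An
interval is {\em crossing} if its ends are in different blocks, and its
{\em projection} is the pair of their block numbers. A step is crossing if its
result is. A crossing step is {\em idle} if it is a join with a noncrossing
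argument, or a trim from $i$ to $i+1$ within one block.

\begin{lemma}\label{blocks}
Given an extended scheme and such a partition:
\begin{enumerate}
\item[(i)] The intervals lying in one block belong to an extended scheme on that
block, using only steps whose results lie in it.
\item[(ii)] The projections of the crossing intervals belong to an extended
scheme on the block numbers, with at most one step for each crossing step that
is not idle.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Free intervals lying in the block are free for the block. A step with its
result in the block has its arguments there too, unless it is a trim whose
result starts at the first point of the block. Such a result is free for the
block. (ii) Free crossing intervals project to free intervals. The result of an
idle step has the same projection as one of its arguments. The other crossing
steps project to joins and trims.
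\end{proof}

\begin{lemma}\label{hard}
For every $n$ with $\alpha(n)\ge6$ there is a function $\pi$, with
$0\le\pi(j)<j$ for $1\le j\le n$, such that every extended scheme containing all
intervals $(\pi(j),j)$ has at least $(\alpha(n)-3)\,n/12$ steps.
\end{lemma}

\begin{proof}
For $t,k\ge0$ we construct a multiset $\mathcal H(t,k)$ of intervals on
$\nu=\nu(t,k)$ points with three properties. It has $k\nu/2$ members. Each point
is the left end of at most $k$ members. Every extended scheme containing it has
at least $tk\nu/4$ steps.

Let $\mathcal H(0,k)$ be $k$ copies of $(0,1)$ on two points. For $t\ge1$, let
$\mathcal H(t,0)$ be empty, on eight points. For $t,k\ge1$, put
$a=\nu(t,k-1)\ge8$, $b=\nu(t-1,a)$ and $\nu(t,k)=ab$. Take $b$ blocks of $a$
points, and place a copy of $\mathcal H(t,k-1)$ in each. Lift each member
$(\beta,\gamma)$ of $\mathcal H(t-1,a)$ to an interval from block $\beta$ to
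block $\gamma$, giving different members different left ends. This is possible
since at most $a$ members start at $\beta$. We have added $ab/2$ members, so the
first two properties hold.

Take an extended scheme containing $\mathcal H(t,k)$. By Lemma~\ref{blocks} and
induction, it has at least $b\cdot t(k-1)a/4$ noncrossing steps, and at least
$(t-1)ab/4$ crossing steps that are not idle. Now let $i$ be the left end of a
lifted member, neither first nor last in its block. The earliest crossing
interval with left end $i$ is not free, so some step produces it. If that step
is a join, its first argument is earlier and starts at $i$, hence is
noncrossing. If it is a trim, it moves from $i-1$ to $i$ within the block. In
both cases the step is idle. This gives at least $ab/2-2b\ge ab/4$ idle steps.
The three counts add up to $tkab/4$, as required.

Next we bound $\nu(t,1)$. Let $\varphi_t(x)=x\,\nu(t,x)\ge2x$. Then
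$\varphi_0(x)=2x$ and $\nu(t,k)=\varphi_{t-1}^k(8)$, so that
$\varphi_t(x)\le2^x\varphi_{t-1}^x(8)\le\varphi_{t-1}^{2x}(8)$. We claim that
$4\varphi_t(x)\le A_{t+1}(4x)$ for $x\ge8$. This is an equality for $t=0$, and
inductively
\[
4\varphi_t(x)\le A_t^{2x}(32)\le A_t^{2x+5}(1)\le A_{t+1}(4x).
\]
Take $t=\alpha(n)-3\ge3$ and $\nu=\nu(t,1)=\varphi_{t-1}(8)$. Then
\[
4\nu\le A_t(32)\le A_t(A_t(4))=A_{t+2}(3)<n.
\]

Finally, replace each point of $\mathcal H(t,1)$ at which $d$ members end by a
block of $\max(1,d)$ points. Lift the members so that their right ends are
distinct. The new family has at most $3\nu/2$ points, and by
Lemma~\ref{blocks}(ii) it still needs $t\nu/4$ steps. At least $n/(3\nu)$
disjoint copies of it fit in $0,\ldots,n$. By Lemma~\ref{blocks}(i), together
they need $tn/12$ steps. Let $\pi(j)$ be the left end of the member ending at
$j$, or $j-1$ if there is none.
\end{proof}

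\subsection{Extracting a scheme from a refutation}

Consider a refutation of $\leftarrow p'(w_0,Z)$ in a G-chain program, with $w_0$
ground. The unit clauses used, in order, give {\em rules} $l_s\to r_s$ and a
{\em run} of ground terms $w_0,\ldots,w_\ell$, where $w_{s-1}=l_s\theta_s$,
$w_s=r_s\theta_s$, and $w_\ell$ is the answer. The sum of the sizes of the rules
is at most the work. Step $s$ {\em writes} the function symbols of $r_s$. It
{\em copies} the rest of $w_s$ from $w_{s-1}$, taking the leftmost occurrence of
each variable in $l_s$.

Fix a constant $c$, a unary symbol $f$ and a binary symbol $g$. Call a run
{\em slow} if each of its steps writes at most one occurrence of $f$ or $g$, and
that occurrence has variables as its arguments.

\begin{lemma}\label{slow}
Every rule $l\to r$ can be replaced by a sequence of rules of total size
$O(|l|+|r|)$, depending only on $l\to r$, so that every run becomes a slow run
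with the same first and last terms.
\end{lemma}

\begin{proof}
Start with $l\to\langle[V_1,\ldots,V_k],\nil\rangle$, where the $V_i$'s are the
variable occurrences of $r$ from left to right. Then traverse $r$ in postorder.
At a variable use $\langle[V|K],S\rangle\to\langle K,[V|S]\rangle$. At a symbol
$\phi$ of arity $a$ use
$\langle K,[Z_a,\ldots,Z_1|S]\rangle\to
\langle K,[\phi(Z_1,\ldots,Z_a)|S]\rangle$. End with
$\langle\nil,[V]\rangle\to V$.
\end{proof}

With $\pi$ as in Lemma~\ref{hard}, let $P_n$ be the moded program:
\begin{align*}
&p(X_0,X_n)\leftarrow q(\langle X_0,X_{\pi(1)}\rangle,X_1),\ \ldots,\
q(\langle X_{n-1},X_{\pi(n)}\rangle,X_n)\\
&q(\langle X,Y\rangle,g(X,Y))\leftarrow
\end{align*}
Define $x_0=c$ and $x_j=g(x_{j-1},x_{\pi(j)})$. The program $P_n$ has size
$\Theta(n)$, and answers $\leftarrow p(c,Z)$ with $x_n$ using work $\Theta(n)$.

\begin{theorem}\label{alphalower}
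In any G-chain program, a refutation whose ground input contains no $g$ and
whose answer contains $x_n$ has work $\Omega(n\alpha(n))$. The implied constant
is absolute. Hence the size in Theorem~\ref{main}(a) and the slowdown in
Theorem~\ref{main} are optimal.
\end{theorem}

\begin{proof}
By Lemma~\ref{slow}, assume that the run is slow. Let $E(s)$ be the largest $j$
such that $x_j$ is a subterm of one of $w_0,\ldots,w_s$, or $0$ if there is
none. When $x_j$, $j\ge1$, first appears, its root is written and its argument
$x_{j-1}$ is copied. Thus $E(0)=0$, $E(s)\le E(s-1)+1$, and $E(\ell)=n$.

We give each symbol occurrence a {\em stamp}. The symbols of $w_0$ have stamp
$0$, and copies keep their stamps. A symbol written at step $s$ has stamp $j$ if
it is the root of an occurrence of $x_j$, and stamp $E(s)$ otherwise. So the
root of $x_j$ always has stamp $j$.

We build an extended scheme along the run. Call $(i,j)$ {\em available} if $i=j$
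or the scheme built so far contains it. After step $s$ the following pairs will
be available:
\begin{enumerate}
\item $(i,j)$, whenever a symbol of $w_s$ stamped $i$ has a parent stamped $j$;
\item $(i,E(s))$, where $i$ is the stamp of the root of $w_s$;
\item $(\pi(j),j)$ for $1\le j\le E(s)$.
\end{enumerate}
This holds for $s=0$. At step $s$, at most one join with a unit interval turns
the pair in~(2) for $w_{s-1}$ into a pair ending at $E(s)$. Now descend through
$l_s$, using (1) and one join at each position. After at most $|l_s|$ joins in
all, $(i,E(s))$ is available for the stamp $i$ of every symbol of $w_{s-1}$ at a
position of $l_s$.

We claim the same for every symbol of $w_s$ at a position of $r_s$. For a
variable position we have just shown it. For a written symbol stamped $E(s)$ the
pair is trivial, and for a written $c$ it is trivial or free. There remains a
written $g$ that is the root of $x_j$ with $1\le j<E(s)$, which is a
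recomputation. Its first argument is a variable with value $x_{j-1}$, so
$(j-1,E(s))$ is available. One trim gives $(j,E(s))$, proving the claim.

The claim gives~(2). It gives (1) for written parents stamped $E(s)$. For a
recomputed $x_j$, the pairs needed in (1) are the unit $(j-1,j)$ and
$(\pi(j),j)$, which is available by~(3) since $j\le E(s-1)$. For copied parents,
(1) is inherited. If $E(s)=j>E(s-1)$, then the root of $x_j$ has just been
written, and (1) at its second argument gives~(3).

At the end the scheme contains every $(\pi(j),j)$, and it has at most
$\sum_s(|l_s|+1)$ steps. Lemma~\ref{hard} now gives the bound on work. Lastly, a
G-chain form of $P_n$ with one unit subgoal per gap uses each $h_j$ of the long
clause once, and does $O(n)$ other work. So these $h_j$'s have total size
$\Omega(n\alpha(n))$.
\end{proof}

By Theorem~\ref{linear}, a chain program with unification computes $x_n$ with
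work $O(n)$. The factor $\alpha(n)$ is therefore exactly the price of keeping
terms ground.

The same bookkeeping shows that schemes govern the size for each individual
moded clause. Here all the values involved can be taken to be constants.

\begin{proposition}
Let $C$ be moded, and let $\sigma$ be the least number of joins in a scheme for
its requests. Theorem~\ref{scheme} gives a G-chain form of size
$O(|C|+\sigma)$. Conversely, every correct G-chain form with one unit subgoal
per gap satisfies $\sigma\le\sum_j|h_j|+O(|C|)$.
\end{proposition}

\begin{proof}
Let $\theta$ map the variables of $C$ to distinct new constants, and take
$Q_j=\{(t_{j-1}'\theta,t_j\theta)\}$. By~(\ref{correct}) there are ground terms
$w_0=\nil,w_1,\ldots,w_{n+1}$ such that $h_j$ rewrites $\pr{w_j}{t_j\theta}$ to
$\pr{w_{j+1}}{t_j'\theta}$. Stamp with $j$ the symbols written by $h_j$, and the
symbols of its input outside $w_j$. Stamp $w_0$ with $0$, and let copies keep
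their stamps.

We maintain (1) and (2) above, with $j$ in place of $E(s)$, using joins only. On
entering gap $j\ge1$, two joins connect the stamp of the root of $w_j$ to $j$,
through the stamp of its former parent and $j-1$. Descending through the input
pattern of $h_j$ takes at most $|h_j|$ joins, and gives (1) and (2) for the
output. Then $O(|t_j'|)$ joins connect every stamp in $t_j'\theta$ to $j$. The
constant $X\theta$ is never written and enters only in $t_{b(X)}\theta$, so its
stamp is $b(X)$. Hence the interval of every request is obtained.
\end{proof}

\section{Conversion of Definite Programs into G-Chain Form}
\label{unmoded}

We now drop the moding hypothesis while still insisting on G-chain form. This is
possible if we represent variables by ground terms, but the slowdown is then no
longer bounded by any function of the program. Say that a G-chain program $P'$
{\em simulates} a binary predicate $p$ of a definite program $P$ if it has a
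predicate $p'$ with the following property. For each ground term $w$ over the
symbols of $P$, the answers to $\leftarrow p'(w,Z)$ are the ground computed
answers to $\leftarrow p(w,Z)$.

\begin{theorem}\label{log}
For a refutation of $\leftarrow p(w,Z)$ in $P$, let $M$ be its work plus $|w|$.
\begin{enumerate}
\item[(a)] Every binary predicate of a definite program is simulated by a
G-chain program that obtains each answer with work $O(M\log M)$.
\item[(b)] There are $P$ and $p$ for which every simulating G-chain program
needs work $\Omega(M\log M)$ on infinitely many inputs.
\end{enumerate}
The constants depend on the programs.
\end{theorem}

\begin{proof}
(a) This is a routine simulation. A nondeterministic pointer machine copies $w$
into its store and guesses the clauses of a refutation one by one. It keeps the
pending atoms on a stack, makes a fresh copy of each guessed clause, and records
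the equation between the selected atom and the head. When the stack is empty, it
solves all the equations together. By \citet{pw78}, a pointer machine can decide
their solvability and find a most general unifier, as a graph, in time linear in
their size. The machine then traverses the graph of $Z$, rejects if it meets an
unbound variable, and otherwise builds the answer with one constructor
application per node. This takes $O(M)$ steps.

Represent the state of the machine by a ground term. Addresses are lists of
bits, allocated consecutively. The store is a binary trie, whose cells hold
addresses, tags, or terms already built. Allocating, reading or updating a cell,
or comparing addresses, takes $O(\log M)$ applications of rules from a fixed
finite set. Write these rules as G-clauses for a predicate $\w{step}$. Add
G-clauses $\w{start}$ and $\w{halt}$ that build the initial state and extract
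the answer, and the chain clauses:
\begin{align*}
&p'(X,Y)\leftarrow\w{start}(X,U),\ \w{run}(U,Y)\\
&\w{run}(X,Y)\leftarrow\w{step}(X,U),\ \w{run}(U,Y)\\
&\w{run}(X,Y)\leftarrow\w{halt}(X,Y)
\end{align*}

(b) We adapt the repeated-permutation problem of \citet{pip97}, solving it with
streams in the manner of \citet{bjm97}. Let $P$ be:
\begin{align*}
&p(\w{Ds},Z)\leftarrow\w{perm}(\w{Ds},\w{Xs},\w{Ys}),\
  \w{loop}(\w{Ds},\w{Xs},\w{Ys},c,Z)\\
&\w{perm}(\nil,\nil,\nil)\leftarrow\\
&\w{perm}([D|\w{Ds}],[S|\w{Xs}],\w{Ys}')\leftarrow
  \w{perm}(\w{Ds},\w{Xs},\w{Ys}),\ \w{ins}(D,S,\w{Ys},\w{Ys}')\\
&\w{ins}(0,S,\w{Ys},[S|\w{Ys}])\leftarrow\\
&\w{ins}(s(D),S,[Y|\w{Ys}],[Y|\w{Ys}'])\leftarrow
  \w{ins}(D,S,\w{Ys},\w{Ys}')\\
&\w{loop}(\nil,\w{Xs},\w{Ys},Z,Z)\leftarrow\\
&\w{loop}([D|\w{Ds}],\w{Xs},\w{Ys},Z_0,Z)\leftarrow
  \w{put}(\w{Xs},\w{Xs}',Z_0,Z_1),\\
&\hspace{3cm}\w{get}(\w{Ys},\w{Ys}',Z_1,Z_2),\
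  \w{loop}(\w{Ds},\w{Xs}',\w{Ys}',Z_2,Z)\\
&\w{put}(\nil,\nil,Z,Z)\leftarrow\\
&\w{put}([[f(Z_0)|S]|\w{Xs}],[S|\w{Xs}'],Z_0,Z)\leftarrow
  \w{put}(\w{Xs},\w{Xs}',f(Z_0),Z)\\
&\w{get}(\nil,\nil,Z,Z)\leftarrow\\
&\w{get}([[X|S]|\w{Ys}],[S|\w{Ys}'],Z_0,Z)\leftarrow
  \w{get}(\w{Ys},\w{Ys}',g(Z_0,X),Z)
\end{align*}
For each permutation $\tau$ of $1,\ldots,k$ there is an input, a list of $k$
numerals less than $k$, for which $\w{perm}$ returns distinct variables
$[S_1,\ldots,S_k]$ and $[S_{\tau(1)},\ldots,S_{\tau(k)}]$ in $O(k^2)$ steps. A
round of $\w{loop}$ starting from $z$ binds $S_i$ to $[f^i(z)|S_i']$. It leaves
the tails $S_i'$ in the same two orders for the next round, and returns
\[
F_\tau(z)=g(\cdots g(g(f^k(z),f^{\tau(1)}(z)),f^{\tau(2)}(z))\cdots,
f^{\tau(k)}(z))
\]
in $O(k)$ steps. With $z_i=F_\tau^i(c)$, the answer is $z_k$, and
$M=\Theta(k^2)$.

Let $P'$ simulate $p$. By Lemma~\ref{slow}, at a constant factor in cost we may
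take its runs to be slow, over a fixed set of $K\ge2$ rules. In a run computing
$z_k$, let $s_0=0$, and for $i\ge1$ let $s_i$ be the step at which $z_i$ first
appears as a subterm. Then $f(z_i)$ has not appeared by step $s_i$. For $i=0$
this is because the input contains no $f$, and for $i\ge1$ because the run is
slow. In particular $s_i<s_{i+1}$.

We claim that the sequence of rules used in steps $s_i+1,\ldots,s_{i+1}$
determines $\tau$. Rename these rules apart, and unify each right-hand side with
the next left-hand side. This gives a most general run, from a term $v$ to a
term $v'$, which depends only on the sequence. We have $w_{s_i}=v\theta$ and
$w_{s_{i+1}}=v'\theta$ for some $\theta$. Also $\var(v')\subseteq\var(v)$,
because all rules come from G-clauses or from Lemma~\ref{slow}. So the value of
each variable of $v'$ is a subterm of $w_{s_i}$, and does not contain $f(z_i)$.

The last rule writes a single $g$, the root of $z_{i+1}$. Let $u$ be the subterm
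of $v'$ at that position, so that $u\theta=F_\tau(z_i)$. Every $f$ and $g$
displayed in the definition of $F_\tau(z_i)$ is the root of a term containing
$f(z_i)$, and must therefore be present in $u$ itself. The root of $z_i$ is not
$f$. So $\tau$ can be read from $u$, by counting the leading $f$'s of the second
arguments of the top $k$ symbols $g$ on its leftmost branch. This proves the
claim.

Let $m=\lfloor\log_Kk!\rfloor$. There are fewer than $K^m\le k!$ sequences of
fewer than $m$ rules. Hence for some $\tau$, every run computing $z_k$ has
$s_{i+1}-s_i\ge m$ for all $i<k$. Its length is at least
$km=\Omega(k^2\log k)=\Omega(M\log M)$.
\end{proof}

\section{Concluding Remarks}

\subsection{Contributions}

We have replaced the quadratic bounds of both transformations of \citet{ros01}
by optimal ones. A single construction turns interval schemes into chain forms,
and covers the moded and the unmoded cases. For moded programs, linear size and
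slowdown $O(\alpha(N))$ can be had together, and no G-chain program does better
in the worst case. Without modes, G-chain form costs a logarithmic factor.

All these bounds concern size and work as defined in Sect.~\ref{prelim}. Work
does not include the cost of unifying or comparing the values of variables, and
we have made no measurements on a Prolog system.

\subsection{Related work}

Apart from \citet{ros01}, the closest earlier transformations are the
continuation-based ones of \citet{st89} and \citet{tb90}, which produce binary
clauses. Theorem~\ref{linear} is essentially their list of pending subgoals,
placed in Rosenblueth's stack. Such a list contains unbound variables, so it
does not give a G-chain form. We know of no earlier subquadratic bound for
G-chain forms, and of no earlier lower bound.

Interval schemes come from the study of range queries \citep{yao82,as87}.
\citet{cr91} proved that computing $m$ given interval sums in a semigroup can
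require $\Omega(m\,\alpha(m,n))$ additions. Lemma~\ref{hard} follows their
recursion, adding the trims and free intervals needed to handle recomputation.
Sharing small clauses in Theorem~\ref{main}(b) is the tabulation idea of
\citet{adkf70}.

\citet{pip97} showed that pure Lisp can simulate mutation with a logarithmic
slowdown, and that this is necessary for on-line symbolic computations. The
simulation and the counting argument of Theorem~\ref{log} follow his. In our
version the dependence of each round on the previous one takes the place of the
on-line restriction.

\subsection{Future work}

The answers in Theorems~\ref{alphalower} and~\ref{log}(b) have few distinct
subterms, but can be exponentially large when written as trees. We do not know
whether lower bounds against arbitrary G-chain programs also hold for answers of
linear written size. Also, the simulation in Theorem~\ref{log}(a) postpones
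unification, and so does not preserve finite failure. It would be useful to
obtain the same bound on work while keeping the search tree, as the
transformations of Sects.~\ref{definite} and~\ref{moded} do.

\end{document}
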